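\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PC}{\mathbb{P}Curr(F_N)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathit{FF}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Random extensions of free groups and finite orbits of geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the subgroups $H\le Out(F_N)$ for which a random extension of $F_N$ with monodromy in $H$ is word-hyperbolic. If $H$ has a finite orbit in the space of projectivized geodesic currents, then no extension by a non-abelian free group with monodromy in $H$ is hyperbolic. Otherwise, for every generating random walk on $H$ with a finite logarithmic moment, $k$ independent random elements generate a purely atoroidal free group with hyperbolic extension, with probability tending to one. No irreducibility is assumed.
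\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Thurston, the mapping torus of a homeomorphism of a closed hyperbolic surface is hyperbolic exactly when the homeomorphism is pseudo-Anosov. Maher \cite{Maher} showed that this is the typical outcome of a random walk on a non-elementary subgroup of the mapping class group. A subgroup that preserves a multicurve has no pseudo-Anosov elements, so for surfaces there is nothing to ask about reducible subgroups.

The situation is different for the free group $F_N$ of rank $N\ge2$. An element $\varphi\in Out(F_N)$ is \emph{atoroidal} if it has no nontrivial periodic conjugacy class. This happens exactly when $F_N\rtimes_\varphi\mathbb Z$ is word-hyperbolic \cite{BF,Brink}, and an atoroidal element may well preserve a proper free factor. More generally, given $\varphi_1,\dots,\varphi_k\in Out(F_N)$, let
\[
E(\varphi_1,\dots,\varphi_k)=F_N\rtimes F_k,
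\]
where the $j$-th generator of $F_k$ acts by a representative of $\varphi_j$. The choice of representatives does not affect this group.

Bestvina, Feighn and Handel \cite{BFH} obtained hyperbolic groups of this form from high powers of independent atoroidal fully irreducible elements. Dowdall and Taylor \cite{DT} proved that every purely atoroidal convex cocompact subgroup of $Out(F_N)$ has a hyperbolic extension. Using this, Taylor and Tiozzo \cite{TT} proved that a random extension is hyperbolic when the monodromy is drawn from a subgroup containing two independent atoroidal fully irreducible elements.

For reducible subgroups, the earlier results that we know of are existence statements. Clay and Uyanik \cite{CU}, and by another method Guirardel and Horbez \cite{GH2}, showed that a subgroup of $Out(F_N)$ contains an atoroidal element unless it virtually fixes a nontrivial conjugacy class. Uyanik \cite{U2} and Ghosh \cite{Gh} built hyperbolic extensions from high powers of reducible atoroidal elements. This leaves the question of which subgroups have hyperbolic \emph{random} extensions. We answer it in terms of the action on the space $\PC$ of projectivized geodesic currents.

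Let $|\varphi|$ be the least $K$ such that $\varphi$ and $\varphi^{-1}$ have representatives sending each element of a fixed basis to a word of length at most $K$. A probability measure $\mu$ on a subgroup $H\le Out(F_N)$ is \emph{admissible} if its support generates $H$ as a semigroup and
\[
\sum_{\varphi}\mu(\varphi)\log|\varphi|<\infty .
\]
Every subgroup carries admissible measures. We write $w_{n,1},\dots,w_{n,k}$ for independent random elements with law $\mu^{*n}$.

\begin{theor}\label{A}
Let $H\le Out(F_N)$ be any subgroup, and let $\mu$ be an admissible measure on $H$.
\begin{enumerate}
\item If $H$ has a finite orbit in $\PC$, then $E(\varphi_1,\dots,\varphi_k)$ is not hyperbolic for any $k\ge2$ and any $\varphi_1,\dots,\varphi_k\in H$.
\item If $H$ has no finite orbit in $\PC$, then for every $k\ge1$ the following holds with probability tending to $1$ as $n\to\infty$. The elements $w_{n,1},\dots,w_{n,k}$ freely generate an undistorted subgroup of $Out(F_N)$, all nontrivial elements of this subgroup are atoroidal, and $E(w_{n,1},\dots,w_{n,k})$ is hyperbolic.
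\end{enumerate}
\end{theor}

The second part follows from a flaring inequality that holds for all currents at once. Here $\|\nu\|$ denotes the length of a current $\nu$.

\begin{theor}\label{B}
Suppose that $H$ has no finite orbit in $\PC$, and let $\mu$ be admissible. There is $\lambda>0$ such that for every $k\ge 1$, with probability tending to $1$,
\[
\max\{\|u\nu\|,\|v\nu\|\}\ge e^{\lambda n}\|\nu\|
\]
for every current $\nu$ and every two distinct entries $u,v$ of the list $w_{n,1}^{\pm1},\dots,w_{n,k}^{\pm1}$.
\end{theor}

The hypothesis on $H$ can be stated without currents.

\begin{corol}\label{C}
For $H\le Out(F_N)$ the following are equivalent:
\begin{enumerate}
\item $H$ has no finite orbit in $\PC$;
\item $E(\varphi_1,\varphi_2)$ is hyperbolic for some $\varphi_1,\varphi_2\in H$;
\item the commutator subgroup of every finite index subgroup of $H$ contains an atoroidal element.
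\end{enumerate}
\end{corol}

A related criterion for the existence of such a pair $\varphi_1,\varphi_2$ is given in \cite{U2}. What Theorem \ref{A} adds is that one such pair forces almost all pairs to have the same property. For example, the theorem applies to the stabilizer of a splitting $F_N=A*B$ with both factors of rank at least three, which contains no fully irreducible element; see Remark \ref{example}.

Horbez \cite{H1} proved that conjugacy classes have Lyapunov exponents under random products of automorphisms. We obtain positivity of the growth rate for every current.

\begin{corol}\label{D}
Suppose that $H$ has no finite orbit in $\PC$, and let $g_1,g_2,\dots$ be independent with admissible law $\mu$. There is $\lambda>0$ such that for each nonzero current $\nu$, almost surely
\[
\liminf_{n\to\infty}\frac1n\log\|g_n\cdots g_1\nu\|\ge\lambda .
\]
\end{corol}

We do not know whether the moment condition can be dropped. We also do not treat a single random element of a subgroup that has a finite orbit in $\PC$. Such an element may or may not be atoroidal with high probability, as cyclic and infinite dihedral subgroups show.

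The proof goes up a maximal chain of periodic free factor systems. At a non-sporadic step, the work of Guirardel and Horbez \cite{GH1,GH2} supplies two random trees with no common dual leaf. Deducing flaring from two trees with no common dual current is a device used by Clay and Pettet \cite{CP} and by Uyanik \cite{U1}. Two further difficulties arise for reducible subgroups. Growth in a lower stratum can be cancelled by the strata above it, and a sporadic step carries no expanded tree. To handle the first, we track finite paths whose images survive all later cancellation, much as legal segments do in \cite{BFH,Brink}. To handle the second, we wait until a path has acquired a long piece in the lower strata, and then use the independence of the future from the past.

\section{Preliminaries}

Throughout, $C$ denotes a constant that depends only on fixed graphs and bases. It may change from line to line.

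\subsection{Paths and Geodesic Currents}

Let $G$ be a finite graph without valence-one vertices, with $\pi_1(G)$ identified with $F_N$ and with edges of length one. A \emph{path} is a finite reduced edge path, and $|p|$ is its length. A \emph{line} is a bi-infinite reduced edge path. The lines form a compact space on which the shift acts. A nontrivial conjugacy class $\gamma$ is represented by a circuit, whose length is $\|\gamma\|$.

We may define $|\varphi|$ using $G$, as the least $K$ such that $\varphi$ and $\varphi^{-1}$ are represented by maps sending vertices to vertices and edges to paths of length at most $K$. This changes $|\varphi|$ by a bounded factor. We have $|\varphi\psi|\le|\varphi||\psi|$ and $|\varphi|^{-1}\|\gamma\|\le\|\varphi\gamma\|\le|\varphi|\|\gamma\|$.

Let $f:G\to G$ be a $K$-Lipschitz homotopy equivalence sending vertices to vertices. By bounded cancellation \cite[Lemma 3.1]{BFH}, a lift of $f$ maps each segment of $\tilde G$ into the $CK$-neighborhood of the segment joining the images of its endpoints. Let $f_\sharp p$ be the tightened image of a path $p$ with $\lceil CK\rceil$ edges removed from each end, or a trivial path if nothing remains. Then:
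\begin{itemize}
\item edge-disjoint occurrences of $p$ in a line $\ell$ give edge-disjoint occurrences of $f_\sharp p$ in the tightened image of $\ell$;
\item every subpath of the tightened image of $\ell$ is contained in $f_\sharp p$ for some subpath $p$ of $\ell$.
\end{itemize}

\begin{defn}
For a nontrivial path $p$ and a circuit $\gamma$, let $d_p(\gamma)=\lim_{m} N_m/m$. Here $N_m$ is the largest number of edge-disjoint occurrences of $p$ in the path that runs $m$ times around $\gamma$. For $\varphi\in Out(F_N)$ put
\[
e(\varphi,p)=\inf\left\{\frac{\|\varphi\gamma\|}{d_p(\gamma)}\ \Big|\ d_p(\gamma)>0\right\}.
\]
\end{defn}

The number $e(\varphi,p)$ does not decrease when $p$ is extended. If $f$ represents $\psi$ and $f_\sharp p$ is nontrivial, then $d_{f_\sharp p}(\psi\gamma)\ge d_p(\gamma)$. Therefore
\begin{equation}\label{erules}
e(1,p)\ge|p|,\qquad e(\varphi\psi,p)\ge e(\varphi,f_\sharp p),\qquad e(\psi\varphi,p)\ge e(\varphi,p)/|\psi| .
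\end{equation}

A \emph{geodesic current} is a locally finite Borel measure on the space of pairs of distinct points of $\partial F_N$, invariant under $F_N$ and under the flip. We refer to \cite{Ka} for the following facts. Currents form a convex cone on which $Out(F_N)$ acts linearly and continuously, and its projectivization $\PC$ is compact. Each nontrivial conjugacy class $\gamma$ defines a current $\eta_\gamma$, and multiples of these are dense. The length of $\gamma$, and the number of occurrences of $p^{\pm1}$ in $\gamma$, extend to continuous linear functions $\|\nu\|$ and $\langle p,\nu\rangle$ on currents. By density,
\begin{equation}\label{ecurrent}
\|\varphi\nu\|\ge \frac{e(\varphi,p)}{2|p|}\,\langle p,\nu\rangle .
\end{equation}

\subsection{Trees}

Let $A$ be a free group of finite rank at least two, realized by a graph $G_A$. By an \emph{$A$-tree} we mean a nontrivial minimal very small isometric action of $A$ on an $\mathbb R$-tree. We write $\|\gamma\|_T$ for translation length, and $Out(A)$ acts on the right by $\|\gamma\|_{T\varphi}=\|\varphi\gamma\|_T$. The \emph{dual lamination} $L(T)$ consists of the lines $\ell$ with the following property: for every $\epsilon>0$, each subpath of $\ell$ occurs in a power of a circuit $\gamma$ with $\|\gamma\|_T<\epsilon$.

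\begin{thm}[Kapovich--Lustig \cite{KL2,KL3}]\label{KL}
There is a continuous pairing $\langle T,\nu\rangle$ between $A$-trees and currents on $A$, linear in $\nu$, with $\langle T,\eta_\gamma\rangle=\|\gamma\|_T$. It vanishes if and only if the support of $\nu$ lies in $L(T)$.
\end{thm}

Fix a basis of $A$, and let $|T|$ be the largest translation length of a word of length at most two. This is a positive continuous function of $T$.

\begin{lem}\label{maps}
Let $T$ be an $A$-tree.
\begin{enumerate}
\item Some point of $T$ is moved at most $|T|$ by every basis element. Hence there is an equivariant $C|T|$-Lipschitz map $\tilde G_A\to T$.
\item If $T$ has trivial arc stabilizers, then two equivariant $K$-Lipschitz maps $\tilde G_A\to T$ are at distance at most $CK$.
\end{enumerate}
\end{lem}

\begin{proof}
For a basis element $s$, the points moved at most $|T|$ by $s$ form a subtree containing the axis or fixed set of $s$. Suppose that the axes or fixed sets of $s$ and $t$ are at distance $\delta>0$. Then $\|st\|_T=\|s\|_T+\|t\|_T+2\delta$, so the midpoint of the bridge between them lies in both subtrees. Thus the subtrees meet pairwise, and therefore have a common point.

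For (2), let $y,y'$ be the two images of a base vertex. Two basis elements $s,t$ move both points at most $CK$. If $d(y,y')$ is a large enough multiple of $K$, then $s$ and $t$ act by translations on the middle of $[y,y']$, and $[s,t]$ fixes an arc. This is impossible. Cocompactness gives the bound at all other points.
\end{proof}

\subsection{Relative Free Factor Graphs}

A \emph{free factor system} $\cG$ of $A$ is the set of conjugacy classes of the nontrivial subgroups $B_1,\dots,B_r$ in a decomposition $A=B_1*\dots*B_r*F_s$, with $r\ge0$. Subgroups conjugate into some $B_j$ are \emph{peripheral}. Assume that $\cG\ne\{[A]\}$. The pair $(A,\cG)$ is \emph{sporadic} if the decomposition is $\mathbb Z$, $B_1*\mathbb Z$ or $B_1*B_2$. A \emph{proper relative free factor} is a non-peripheral vertex group of a nontrivial free splitting of $A$ in which each $B_j$ is elliptic.

Let $(A,\cG)$ be non-sporadic. Its relative outer space $\cO$ consists of the simplicial $A$-trees with trivial edge stabilizers whose nontrivial vertex stabilizers are the conjugates of the $B_j$. Its closure $\overline\cO$ consists of $A$-trees, and the projectivization $\mathbb P\overline\cO$ is compact and metrizable \cite{H2}. A tree in $\overline\cO\setminus\cO$ is \emph{arational} if every proper relative free factor acts on its minimal subtree as a tree of its own relative outer space. Two arational trees are \emph{equivalent} if there is an equivariant alignment-preserving bijection between them. A tree is \emph{relatively free} if all its point stabilizers are peripheral.

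The group $Out(A,\cG)$ of outer automorphisms preserving each $[B_j]$ acts on the relative free factor graph $\FF$ of \cite{GH2}. There is a coarsely equivariant map $\pi:\cO\to\FF$. We use the following results.

\begin{thm}\label{relative}
Let $(A,\cG)$ be non-sporadic.
\begin{enumerate}
\item \cite{GH2} The graph $\FF$ is hyperbolic, and $\partial\FF$ is equivariantly identified with the set of equivalence classes of arational trees. If $S_n\in\cO$ and $\pi(S_n)\to\xi\in\partial\FF$, then every accumulation point of $[S_n]$ in $\mathbb P\overline\cO$ is arational and lies in the class $\xi$.
\item \cite{GH2} A subgroup of $Out(A,\cG)$ with bounded orbits in $\FF$ virtually fixes the conjugacy class of a proper relative free factor.
\item \cite{HM} For $S,S'\in\cO$ of covolume one, $d(\pi S,\pi S')\le C\log\Lip(S,S')+C$, where $\Lip(S,S')$ is the least Lipschitz constant of an equivariant map $S\to S'$.
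\item \cite{H3} An arational tree has dense orbits and trivial arc stabilizers. Either it is relatively free, or its non-peripheral point stabilizers form a single conjugacy class of infinite cyclic subgroups.
\item \cite{GH1} The projective classes of the trees equivalent to a given arational tree form a finite-dimensional simplex.
\item \cite{GH1} Let $T,T'$ be arational, with $T$ relatively free. If their relative dual laminations have a leaf in common, then $T$ and $T'$ are equivalent.
\end{enumerate}
\end{thm}

Item (3) is proved in \cite{HM} for the relative free splitting complex, which admits a Lipschitz map to $\FF$. The relative dual lamination in (6) is defined like $L(T)$, using non-peripheral classes $\gamma$ and taking limits of their axes in a tree of $\cO$.

\section{Subgroups without finite orbits}

We first show that an invariant tree with dense orbits produces an invariant current. The use of a fixed arc below follows the analysis of tree stabilizers by Guirardel and Levitt, as applied in \cite{GH2}.

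\begin{prop}\label{treecurrent}
Suppose that $H\le Out(F_N)$ preserves the conjugacy class of a free factor $A$, and the projective class of an $A$-tree $T$ with dense orbits and trivial arc stabilizers. Then $H$ has a finite orbit in $\PC$.
\end{prop}

\begin{proof}
Since $A$ is its own normalizer, $H$ maps to $Out(A)$. Let $\Phi\in Aut(A)$ represent the image of $\varphi\in H$. There is a unique homothety $I$ of $T$ with $Ig=\Phi(g)I$ for all $g\in A$. Its ratio depends only on $\varphi$ and defines a homomorphism $H\to\mathbb R_{>0}$. There are finitely many $A$-orbits of directions at branch points of $T$ \cite{GL}. After passing to a finite index subgroup, we may assume that $H$ preserves each of these orbits. Let $K$ be the kernel of the ratio.

We claim that any finitely many $\varphi_1,\dots,\varphi_r\in K$ fix a common nontrivial conjugacy class. Choose representatives $\Phi_j$ whose isometries $I_j$ all fix one direction at one branch point. Then the $I_j$ fix a common nondegenerate arc $J$ pointwise. Since $T$ has dense orbits, it is the image of a free simplicial $A$-tree of covolume less than the length of $J$ under an equivariant $1$-Lipschitz map \cite[Proposition 2.2]{LL}. So the translates of $J$ cannot all meet pairwise in degenerate sets, and $J\cap g^{-1}J$ is nondegenerate for some $g\ne1$. On this arc $\Phi_j(g)=I_jgI_j^{-1}$ agrees with $g$. Hence $\Phi_j(g)=g$ for all $j$, which proves the claim.

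By compactness of $\PC$, the closed convex cone $V$ of currents fixed by $K$ is nonzero. The abelian group $H/K$ acts linearly on $V$. By the Schauder--Tychonoff theorem, applied to the currents of length one, an element of $H/K$ has an eigenvector in every nonzero closed convex subcone that it preserves. The currents of that subcone with the same eigenvalue form a closed convex cone, preserved by every element of $H/K$ that preserves the subcone. By induction, any finitely many elements of $H/K$ have a common eigenvector. By compactness, $H$ fixes a point of $\PC$.
\end{proof}

For the rest of this section and in Section \ref{dynamics}, we assume that $H$ has no finite orbit in $\PC$. In particular, \emph{no nontrivial conjugacy class has a finite $H$-orbit}.

Choose a maximal chain
\[
\emptyset=\cF_0\sqsubset\cF_1\sqsubset\dots\sqsubset\cF_m=\{[F_N]\}
\]
of free factor systems with finite $H$-orbits. Let $H^0\le H$ be the finite index subgroup preserving every component of every $\cF_i$. By maximality, exactly one component $[A]$ of $\cF_i$ is not in $\cF_{i-1}$. The components of $\cF_{i-1}$ carried by $A$ form a free factor system $\cG$ of $A$, and no proper relative free factor of $(A,\cG)$ has a finite $H^0$-orbit. We call $(A,\cG)$ the \emph{$i$-th step}. The group $A$ is not cyclic, since otherwise a generator would have a finite orbit.

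We choose the graph $G$ to have subgraphs $\emptyset=G_0\subset G_1\subset\dots\subset G_m=G$, where $G_i$ realizes $\cF_i$ and has no valence-one vertices. To obtain $G_i$ from $G_{i-1}$, write $A=B_1*\dots*B_r*F_s$, join the graphs of $B_2,\dots,B_r$ to that of $B_1$ by edges, and attach $s$ loops. If $r=0$, add a rose instead. The resulting component $G_A$ of $G_i$ realizes $A$. At a sporadic step exactly one edge is added.

\begin{lem}\label{nonelementary}
At a non-sporadic step, $H^0$ contains two independent loxodromic isometries of $\FF$.
\end{lem}

\begin{proof}
The orbits of $H^0$ are unbounded by Theorem \ref{relative}(2). Suppose that $H^0$ has a finite orbit in $\partial\FF$. By Theorem \ref{relative}(1) and (5), a finite index subgroup preserves a simplex of arational trees, and a further finite index subgroup fixes one of its vertices. This contradicts Proposition \ref{treecurrent}. The lemma follows from the classification of actions on hyperbolic spaces.
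\end{proof}

\section{Dynamics of random products}\label{dynamics}

Let $\mu_0$ be an admissible measure on $H^0$. Let $\Omega$ be the space of sequences $\omega=(u_1,u_2,\dots)$ in $H^0$, with the product measure $P$ and the shift $\theta$. Put $W_n=u_n\cdots u_1$. The moment condition gives $\log|u_n|=o(n)$ almost surely.

\subsection{A Contracted Tree}

The invariant measure in the next proof is constructed as in the work of Furstenberg and Kifer \cite{FK} on matrix products.

\begin{prop}\label{contracted}
Let $(A,\cG)$ be a non-sporadic step. There are $\beta>0$ and a random point $\xi(\omega)\in\partial\FF$ with non-atomic law such that, almost surely, the class $\xi(\omega)$ contains a relatively free tree $T$ with
\begin{equation}\label{contraction}
\limsup_{n\to\infty}\frac1n\log|TW_n^{-1}|\le-\beta .
\end{equation}
\end{prop}

\begin{proof}
Fix $S\in\cO$ of covolume one. The sequence $\pi(SW_n)$ is, up to bounded error, a random walk on $\FF$ with steps $u_n^{-1}$. By Lemma \ref{nonelementary} and the theorems of Maher and Tiozzo \cite{MT}, it converges almost surely to a point $\xi(\omega)\in\partial\FF$ with non-atomic law, and its distance from $\pi(S)$ grows at least linearly.

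Let $S'\in\cO$, and take a point of $S'$ as in Lemma \ref{maps}(1). A chosen nontrivial element of each $B_j$ moves this point at most $C|S'|$, so the point is within $C|S'|$ of the vertex fixed by $B_j$. It follows that $\Lip(S,S')\le C|S'|$. By Theorem \ref{relative}(3) and Fatou's lemma, there is $\beta>0$ with
\[
\liminf_{n\to\infty}\frac1n\int\log|SW_n|\,dP\ge\beta .
\]

On $\Omega\times\mathbb P\overline\cO$ define
\[
\Theta(\omega,[T])=(\theta\omega,[Tu_1^{-1}]),\qquad h(\omega,[T])=\log\frac{|T|}{|Tu_1^{-1}|}.
\]
Lemma \ref{maps}(1) gives $|T\varphi|\le C|\varphi||T|$ for $\varphi\in H^0$, so $|h|\le\log|u_1|+C$. Let $Q_n$ be the average, over $1\le j\le n$, of the laws of $(\omega,[SW_j])$. Let $Q$ be a weak limit of a subsequence. All these measures have first marginal $P$. Hence integrals converge along the subsequence for every function that is measurable in $\omega$, continuous in $[T]$, and dominated by an integrable function of $\omega$.

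Since $W_j(\omega)u_1^{-1}=W_{j-1}(\theta\omega)$, the measure $Q$ is $\Theta$-invariant. For the same reason $\int h\,dQ_n$ telescopes to $\frac1n\big(\int\log|SW_n|\,dP-\log|S|\big)$, so $\int h\,dQ\ge\beta$. Next, integrate the distance from $[T]$ to the set of accumulation points of $[SW_n]$. This shows that, $Q$-almost surely, $[T]$ is such an accumulation point. So $T$ lies in the class $\xi(\omega)$, by Theorem \ref{relative}(1).

The $n$-th Birkhoff sum of $h$ is $\log|T|-\log|TW_n^{-1}|$. By the ergodic theorem, \eqref{contraction} holds on a $\Theta$-invariant set of positive $Q$-measure. The first marginal of the restriction of $Q$ to this set is $\theta$-invariant and absolutely continuous with respect to $P$. It is therefore a positive multiple of $P$. Thus a tree in the class $\xi(\omega)$ satisfying \eqref{contraction} exists for almost every $\omega$.

It remains to prove that it is relatively free. Equivalent trees have the same point stabilizers. For a conjugacy class $c$ of cyclic subgroups, let $a(c)$ be the probability that $c$ is the class of non-peripheral point stabilizers of $\xi(\omega)$. By Theorem \ref{relative}(4), $\sum_c a(c)\le1$. Since $\xi(\omega)=\xi(\theta\omega)u_1$, we have $a(c)=\sum_u\mu_0(u)a(uc)$. If $a$ is not identically zero, the set where it attains its maximum is finite and $H^0$-invariant. This gives a nontrivial conjugacy class with finite orbit, a contradiction.
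\end{proof}

\subsection{Expanding Paths}

We will use at most two admissible measures on $H^0$. Fix $\beta>0$ for which Proposition \ref{contracted} holds for both measures and all non-sporadic steps.

\begin{defn}
A path $p$ is \emph{expanding} for $\omega$ if
\[
\liminf_{n\to\infty}\frac1n\log e(W_n,p)\ge\beta .
\]
Let $Z(\omega)$ be the set of lines that contain no expanding path. It is closed and shift-invariant.
\end{defn}

If the line $W_k\ell$ contains a path $q$ that is expanding for $\theta^k\omega$, choose a representative $f$ of $W_k$ and a subpath $p$ of $\ell$ with $q\subset f_\sharp p$. By \eqref{erules}, $p$ is expanding for $\omega$. Thus
\begin{equation}\label{forward}
\ell\in Z(\omega)\quad\Longrightarrow\quad W_k\ell\in Z(\theta^k\omega)\ \text{ for all }k .
\end{equation}

The next lemma produces expanding paths in $G_A$. The circuits in the definition of $e(W_n,p)$ range over all of $G$, so the conclusion accounts for cancellation caused by higher strata.

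\begin{lem}\label{bounded}
Let $(A,\cG)$ be a non-sporadic step. Suppose that $\log|u_n|=o(n)$, and that $T$ is an arational tree satisfying \eqref{contraction}. If $\ell\in Z(\omega)$ lies in $G_A$, then a lift of $\ell$ has bounded image under an equivariant Lipschitz map $\tilde G_A\to T$.
\end{lem}

\begin{proof}
We first represent $u_n$ by a $C|u_n|$-Lipschitz map $f_n:G\to G$ with $f_n(G_A)\subset G_A$. Start with a $|u_n|$-Lipschitz representative, and lift it to a $\Phi$-equivariant map $\tilde f$ with $\Phi(A)=A$. Each vertex $x$ of $\tilde G_A$ lies on the axis of an element $a\in A$ of bounded translation length. So $\Phi(a)$ moves $\tilde f(x)$ at most $C|u_n|$, and $\tilde f(x)$ is within $C|u_n|$ of the axis of $\Phi(a)$, which lies in $\tilde G_A$. Replace $\tilde f(x)$ by the nearest point of $\tilde G_A$. Do the same equivariantly on the translates of $\tilde G_A$, which are disjoint, and extend geodesically over the edges.

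Put $T_n=TW_n^{-1}$, so that $T_{n-1}=T_nu_n$ and $|T_{n-1}|\le C|u_n||T_n|$. Let $h_n:\tilde G_A\to T_n$ be equivariant and $C|T_n|$-Lipschitz. For a path $q$ in $G_A$, let $L_n(q)$ be the distance between the $h_n$-images of the endpoints of a lift of $q$.

Both $h_{n-1}$ and $h_n\circ\tilde f_n$ can be viewed as equivariant $C|u_n||T_n|$-Lipschitz maps to $T_{n-1}$. By Lemma \ref{maps}(2), they are at distance at most $C|u_n||T_n|$. Removing $C|u_n|$ edges from a path changes $L_n$ by at most the same order. Therefore
\[
L_n\big((f_n)_\sharp q\big)\ge L_{n-1}(q)-C|u_n||T_n| .
\]
By hypothesis, $D=\sum_{n\ge1}C|u_n||T_n|$ is finite.

Let $p$ be a path in $G_A$ with $L_0(p)\ge D+1$. Put $p_0=p$ and $p_n=(f_n)_\sharp p_{n-1}$. Then $L_n(p_n)\ge1$ for all $n$, and \eqref{erules} gives
\[
e(W_n,p)\ge e(1,p_n)\ge|p_n|\ge\frac1{C|T_n|}.
\]
So $p$ is expanding. Hence $L_0(p)<D+1$ for every subpath $p$ of $\ell$.
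\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{disjoint}
Let $\omega$ and $\omega'$ be independent random sequences, each with independent increments distributed according to one of the two admissible measures on $H^0$. The two laws may be equal. Then almost surely $Z(\omega)\cap Z(\omega')=\emptyset$.
\end{thm}

\begin{proof}
We show by induction on $i$, for all choices of the two laws, that almost surely no line of $G_i$ lies in $Z(\omega)\cap Z(\omega')$. This is vacuous for $i=0$. Assume it for $i-1$, and let $(A,\cG)$ be the $i$-th step.

If some line of $G_i$ lies in $Z(\omega)\cap Z(\omega')$, then the set of such lines contains a minimal nonempty closed shift-invariant set $M$. By induction we may assume that no line of $M$ lies in $G_{i-1}$. By minimality, every line of $M$ then lies in $G_A$ and crosses edges of $G_A\setminus G_{i-1}$ infinitely often in both directions. We show that almost surely no such $M$ exists.

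\smallskip
\noindent\emph{Case 1: the step is non-sporadic.} Let $T$ and $T'$ be trees given by Proposition \ref{contracted} for $\omega$ and $\omega'$. The points $\xi(\omega)$ and $\xi(\omega')$ are independent with non-atomic laws. So almost surely $T$ and $T'$ are not equivalent.

Take $\ell\in M$. Cutting $\ell$ at two increasingly distant occurrences of one oriented edge gives circuits $\gamma_j$ with $\|\gamma_j\|\to\infty$. By Lemma \ref{bounded}, $\|\gamma_j\|_T$ and $\|\gamma_j\|_{T'}$ are bounded. A subsequence of $\eta_{\gamma_j}/\|\gamma_j\|$ converges to a nonzero current $\nu$ on $A$, supported on the lines of $M$ and their reverses. By Theorem \ref{KL}, $\langle T,\nu\rangle=\langle T',\nu\rangle=0$, and some line $\ell_*\in M$ lies in $L(T)\cap L(T')$.

Collapsing the preimage of $G_{i-1}$ in $\tilde G_A$ gives a tree of $\cO$, in which $\ell_*$ projects to a bi-infinite line. Circuits that contain long subpaths of $\ell_*$ are non-peripheral, and suitable translates of their axes converge to this line. So it belongs to the relative dual laminations of both $T$ and $T'$. This contradicts Theorem \ref{relative}(6).

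\smallskip
\noindent\emph{Case 2: the step is sporadic.} Let $E$ be the edge of $G_A\setminus G_{i-1}$. Call a path of the form $E^{\pm1}qE^{\pm1}$ a \emph{turn} if its \emph{middle} $q$ is trivial or lies in $G_{i-1}$. Every line of $M$ contains a turn.

Collapsing the preimage of $G_{i-1}$ in $\tilde G_A$ gives the Bass--Serre tree $S$ of the splitting $B_1*\mathbb Z$ or $B_1*B_2$. This tree is invariant under $Out(A,\cG)$. Turns correspond to $A$-orbits of ordered pairs of distinct adjacent edges of $S$, so $H^0$ acts on the set of turns. If a line of $G_A$ crosses $E$ infinitely often in both directions and contains the turn $t$, then its image under $u\in H^0$ contains the turn $ut$.

Every turn has an infinite orbit. Indeed, $A$ acts freely and transitively on the unoriented edges of $S$. So a pair of distinct edges has the form $(\varepsilon,g\varepsilon)$ for a unique $g\ne1$, and the conjugacy class of $g$ depends equivariantly on the turn.

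Fix $\epsilon>0$. Apply the inductive hypothesis to $\omega$ and an independent copy $\omega''$ of $\omega$. By compactness of the space of lines, there is $L$ such that, with probability at least $1-\epsilon^2$, every path of length $L$ in $G_{i-1}$ contains a path that is expanding for $\omega$ or for $\omega''$. By independence, each \emph{fixed} path $q$ of length $L$ in $G_{i-1}$ satisfies
\begin{equation}\label{fixedpath}
P\big(q\text{ contains no path that is expanding for }\omega\big)\le\epsilon .
\end{equation}

Now fix a turn $t$. Let $\tau$ be the first time at which the middle of $W_\tau t$ has length at least $L$. Only finitely many turns have a shorter middle, their orbits are infinite, and the support of $\mu_0$ generates $H^0$ as a semigroup. So $\tau$ is finite almost surely. The sequence $\theta^\tau\omega$ has law $P$ and is independent of $W_\tau t$. By \eqref{fixedpath}, with probability at least $1-\epsilon$ the turn $W_\tau t$ contains a path that is expanding for $\theta^\tau\omega$. On this event, \eqref{forward} shows that $Z(\omega)$ has no line of $G_A$ that contains $t$ and crosses $E$ infinitely often in both directions.

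Since $\epsilon$ is arbitrary and there are countably many turns, almost surely this conclusion holds for every $t$. So $M$ does not exist.
\end{proof}

\section{Hyperbolic extensions}

Suppose that $H$ has no finite orbit in $\PC$, and let $\mu$ be admissible on $H$. The measure $\check\mu(\varphi)=\mu(\varphi^{-1})$ is also admissible. For a sequence $\omega=(g_1,g_2,\dots)$ in $H$, put $w_n=g_n\cdots g_1$. We first transfer Theorem \ref{disjoint} from $H^0$ to $H$.

\begin{prop}\label{cover}
There is $\lambda>0$ with the following property. Put
\[
R(\omega)=\Big\{p\ \Big|\ \liminf_{n\to\infty}\tfrac1n\log e(w_n,p)\ge2\lambda\Big\}.
\]
Let $\omega,\omega'$ be independent, each with law $\mu^{\mathbb N}$ or $\check\mu^{\mathbb N}$. Then almost surely every line contains a path of $R(\omega)\cup R(\omega')$.
\end{prop}

\begin{proof}
Let $0=\tau_0<\tau_1<\cdots$ be the times at which $w_n\in H^0$. These are return times of an irreducible Markov chain on the finite set $H/H^0$, so $\tau_1$ has finite mean $\bar\tau$. The elements $u_j=w_{\tau_j}w_{\tau_{j-1}}^{-1}$ are independent and identically distributed, and the support of their law generates $H^0$ as a semigroup. The sums
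\[
\sigma_j=\sum_{\tau_{j-1}<n\le\tau_j}\log|g_n|
\]
are also independent and identically distributed, and they are integrable by Wald's identity. Since $\log|u_j|\le\sigma_j$, the law of $u_j$ is admissible on $H^0$. Almost surely $\sigma_j=o(j)$ and $\tau_j/j\to\bar\tau$.

For $\tau_j\le n<\tau_{j+1}$, \eqref{erules} gives $\log e(w_n,p)\ge\log e(w_{\tau_j},p)-\sigma_{j+1}$. So a path that is expanding for $(u_j)$ belongs to $R(\omega)$ whenever $2\lambda\le\beta/\bar\tau$. Choose $\lambda$ to satisfy this for both $\mu$ and $\check\mu$, and apply Theorem \ref{disjoint} to the two return measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lengths measured in $G$ and in a basis are comparable, so we may work in $G$, decreasing $\lambda$ at the end if necessary. It suffices to treat one pair $u,v$. Write $u=a_n\cdots a_1$ and $v=b_n\cdots b_1$, where each of the two sequences has independent terms with law $\mu$ or $\check\mu$. Either the sequences are independent, or $v=u^{-1}$ and $b_j=a_{n+1-j}^{-1}$. In both cases $(a_1,\dots,a_r)$ and $(b_1,\dots,b_r)$ are independent when $n\ge2r$.

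Let $\omega,\omega'$ be independent infinite sequences with the corresponding laws, and fix $\epsilon>0$. By Proposition \ref{cover} and compactness, there is $L$ such that, with probability at least $1-\epsilon$, every path of length $L$ contains a member of $R(\omega)\cup R(\omega')$. Let $\cP$ be the finite set of nontrivial paths of length at most $L$. For some $r$, the random sets $R(\omega)\cap\cP$ and $R(\omega')\cap\cP$ agree, each with probability at least $1-\epsilon$, with sets $\rho(\omega)$ and $\rho'(\omega')$ that depend only on the first $r$ terms.

Evaluate $\rho$ on $(a_1,\dots,a_r)$ and $\rho'$ on $(b_1,\dots,b_r)$. For $n\ge2r$ we have:
\begin{enumerate}
\item with probability at least $1-3\epsilon$, every path of length $L$ contains a member of $\rho\cup\rho'$;
\item with probability at least $1-\epsilon-o(1)$, $e(u,p)\ge e^{3\lambda n/2}$ for all $p\in\rho$;
\item with probability at least $1-\epsilon-o(1)$, $e(v,p)\ge e^{3\lambda n/2}$ for all $p\in\rho'$.
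\end{enumerate}
The first statement uses only the independence of the initial segments. Each of the other two concerns a single sequence.

Assume that all three events occur, and let $\gamma$ be a circuit. Cutting a high power of $\gamma$ into consecutive blocks of length $L$ shows that $\sum_{p\in\rho\cup\rho'}d_p(\gamma)\ge\|\gamma\|/L$. Hence
\[
\max\{\|u\gamma\|,\|v\gamma\|\}\ge\frac{e^{3\lambda n/2}}{L\,|\cP|}\,\|\gamma\|\ge e^{\lambda n}\|\gamma\|
\]
for all large $n$, uniformly in $\gamma$. The inequality extends to currents by density. It holds with probability at least $1-5\epsilon-o(1)$, and $\epsilon$ was arbitrary.
\end{proof}

We need two known facts about flaring.

\begin{thm}\label{flaring}
\leavevmode
\begin{enumerate}
\item \cite{Brink} If $\varphi$ is atoroidal, there is $M\ge1$ such that, for all $\gamma$,
\[
\max\{\|\varphi^M\gamma\|,\|\varphi^{-M}\gamma\|\}\ge2\|\gamma\| .
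\]
In particular, by density, $\varphi$ fixes no nonzero current.
\item \cite{BF}, \cite[Section 8]{DT} Let $\Gamma\le Out(F_N)$ be free of finite rank, with word length $|\cdot|_\Gamma$. Suppose that for some $M$,
\[
\max\{\|g\gamma\|,\|h^{-1}\gamma\|\}\ge2\|\gamma\|
\]
for all $\gamma$ and all $g,h\in\Gamma$ with $|g|_\Gamma,|h|_\Gamma\ge M$ and $|gh|_\Gamma=|g|_\Gamma+|h|_\Gamma$. Then the preimage of $\Gamma$ in $Aut(F_N)$ is hyperbolic.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $H$ has a finite orbit in $\PC$, and let $k\ge2$. A finite index subgroup of $F_k$ then fixes a projective current $[\nu]$. Any nontrivial element $c$ of its commutator subgroup fixes $\nu$. By Theorem \ref{flaring}(1), $c$ has a nontrivial periodic conjugacy class. So $E(\varphi_1,\dots,\varphi_k)$ contains $\mathbb Z^2$. This proves (1).

For (2), assume that the conclusion of Theorem \ref{B} holds and that $e^{\lambda n}\ge2$. Let $s_r\cdots s_1$ be a reduced word in the letters $w_{n,j}^{\pm1}$. For a circuit $\gamma$, put $l_j=\|s_j\cdots s_1\gamma\|$. The letters $s_{j+1}$ and $s_j^{-1}$ are distinct, so
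\[
\max\{l_{j-1},l_{j+1}\}\ge2l_j\qquad(0<j<r).
\]
Consequently, starting from any index $0<j<r$, the lengths at least double at every step in one of the two directions.

If $\gamma$ is a shortest circuit, then $l_1\ge l_0$, and therefore $l_r\ge2^{r-1}l_0$. So the $w_{n,j}$ freely generate a subgroup $\Gamma$, and $\log|g|\ge(|g|_\Gamma-1)\log2$ for $g\in\Gamma$. Since $\log|g|$ is bounded above by a multiple of the word length in $Out(F_N)$, the subgroup $\Gamma$ is undistorted.

The doubling property also verifies the hypothesis of Theorem \ref{flaring}(2). The preimage of $\Gamma$ in $Aut(F_N)$ is $E(w_{n,1},\dots,w_{n,k})$, which is therefore hyperbolic. It contains no $\mathbb Z^2$, so every nontrivial element of $\Gamma$ is atoroidal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Theorem \ref{A} gives (1)$\Rightarrow$(2). Assume (2). As $E(\varphi_1,\varphi_2)$ contains no $\mathbb Z^2$, the elements $\varphi_1,\varphi_2$ freely generate a group whose nontrivial elements are atoroidal. A finite index subgroup of $H$ meets this group in a non-abelian subgroup, which gives (3). Finally, if a finite index subgroup fixes $[\nu]$, then its commutator subgroup fixes $\nu$. By Theorem \ref{flaring}(1), (3) implies (1).
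\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Fix a line $\ell$ in the support of $\nu$. Apply Proposition \ref{cover} to two independent sequences with law $\mu^{\mathbb N}$. The probability that $\ell$ contains no path of $R(\omega)$ has square zero. So almost surely $\ell$ contains some $p\in R(\omega)$. Since $\langle p,\nu\rangle>0$, the result follows from \eqref{ecurrent}.
\end{proof}

\begin{rem}\label{example}
Let $F_N=A*B$, with both factors of rank at least three. If $\Phi\in Aut(A)$ and $\Psi\in Aut(B)$ represent atoroidal classes, then $\Phi*\Psi$ represents an atoroidal class, by the normal form theorem for free products. By \cite{BFH} and Corollary \ref{C}, such a $\Phi$ can be found in the commutator subgroup of any finite index subgroup of $Aut(A)$, and likewise for $\Psi$. So the image of $Aut(A)\times Aut(B)$ in $Out(F_N)$ has no finite orbit in $\PC$. The same then holds for every subgroup containing it, such as the stabilizer of the splitting or of the conjugacy class of $A$. Random extensions with monodromy in these two groups are hyperbolic, although every element of the monodromy is reducible.
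\end{rem}

\begin{thebibliography}{99}

\bibitem{BF}
M.~Bestvina and M.~Feighn.
\newblock A combination theorem for negatively curved groups.
\newblock {\em J. Differential Geom.}, 35(1):85--101, 1992.

\bibitem{BFH}
M.~Bestvina, M.~Feighn, and M.~Handel.
\newblock Laminations, trees, and irreducible automorphisms of free groups.
\newblock {\em Geom. Funct. Anal.}, 7(2):215--244, 1997.

\bibitem{Brink}
P.~Brinkmann.
\newblock Hyperbolic automorphisms of free groups.
\newblock {\em Geom. Funct. Anal.}, 10(5):1071--1089, 2000.

\bibitem{CP}
M.~Clay and A.~Pettet.
\newblock Current twisting and nonsingular matrices.
\newblock {\em Comment. Math. Helv.}, 87(2):385--407, 2012.

\bibitem{CU}
M.~Clay and C.~Uyanik.
\newblock Atoroidal dynamics of subgroups of ${\rm Out}(F_N)$.
\newblock {\em J. Lond. Math. Soc. (2)}, 102, 2020.

\bibitem{DT}
S.~Dowdall and S.~J. Taylor.
\newblock Hyperbolic extensions of free groups.
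\newblock {\em Geom. Topol.}, 22(1):517--570, 2018.

\bibitem{FK}
H.~Furstenberg and Y.~Kifer.
\newblock Random matrix products and measures on projective spaces.
\newblock {\em Israel J. Math.}, 46:12--32, 1983.

\bibitem{GL}
D.~Gaboriau and G.~Levitt.
\newblock The rank of actions on $\mathbb R$-trees.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 28(5):549--570, 1995.

\bibitem{Gh}
P.~Ghosh.
\newblock Relative hyperbolicity of free-by-cyclic extensions.
\newblock {\em Compos. Math.}, 159, 2023.

\bibitem{GH1}
V.~Guirardel and C.~Horbez.
\newblock Algebraic laminations for free products and arational trees.
\newblock {\em Math. Ann.}, 375, 2019.

\bibitem{GH2}
V.~Guirardel and C.~Horbez.
\newblock Boundaries of relative factor graphs and subgroup classification for automorphisms of free products.
\newblock {\em Geom. Topol.}, 26(1):71--126, 2022.

\bibitem{HM}
M.~Handel and L.~Mosher.
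\newblock Relative free splitting complexes II: Stable translation lengths and the Two Over All Theorem.
\newblock Preprint, 2022.

\bibitem{H1}
C.~Horbez.
\newblock The horoboundary of outer space, and growth under random automorphisms.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 49(5):1075--1123, 2016.

\bibitem{H2}
C.~Horbez.
\newblock The boundary of the outer space of a free product.
\newblock {\em Israel J. Math.}, 221:179--234, 2017.

\bibitem{H3}
C.~Horbez.
\newblock The Tits alternative for the automorphism group of a free product.
\newblock Preprint, arXiv:1408.0546, 2014.

\bibitem{Ka}
I.~Kapovich.
\newblock Currents on free groups.
\newblock In {\em Topological and asymptotic aspects of group theory}, volume 394 of {\em Contemp. Math.}, pages 149--176. Amer. Math. Soc., 2006.

\bibitem{KL2}
I.~Kapovich and M.~Lustig.
\newblock Geometric intersection number and analogues of the curve complex for free groups.
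\newblock {\em Geom. Topol.}, 13(3):1805--1833, 2009.

\bibitem{KL3}
I.~Kapovich and M.~Lustig.
\newblock Intersection form, laminations and currents on free groups.
\newblock {\em Geom. Funct. Anal.}, 19(5):1426--1467, 2010.

\bibitem{LL}
G.~Levitt and M.~Lustig.
\newblock Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space.
\newblock {\em J. Inst. Math. Jussieu}, 2(1):59--72, 2003.

\bibitem{Maher}
J.~Maher.
\newblock Random walks on the mapping class group.
\newblock {\em Duke Math. J.}, 156(3):429--468, 2011.

\bibitem{MT}
J.~Maher and G.~Tiozzo.
\newblock Random walks on weakly hyperbolic groups.
\newblock {\em J. Reine Angew. Math.}, 742:187--239, 2018.

\bibitem{TT}
S.~J. Taylor and G.~Tiozzo.
\newblock Random extensions of free groups and surface groups are hyperbolic.
\newblock {\em Int. Math. Res. Not. IMRN}, (1):294--310, 2016.

\bibitem{U1}
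C.~Uyanik.
\newblock Generalized north-south dynamics on the space of geodesic currents.
\newblock {\em Geom. Dedicata}, 177:129--148, 2015.

\bibitem{U2}
C.~Uyanik.
\newblock Hyperbolic extensions of free groups from atoroidal ping-pong.
\newblock {\em Algebr. Geom. Topol.}, 19(3):1385--1411, 2019.

\end{thebibliography}

\end{document}
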